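\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\DeclareMathOperator{\dep}{depth}
\DeclareMathOperator{\inv}{Inv}

\title{A Short Proof that Color Refinement Distinguishes\\ Connected Rooted Outerplanar Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Color refinement is a fast but incomplete test for graph isomorphism. Coste, Csik\'os and Viennot (2026) proved that it is complete on connected rooted outerplanar graphs, through a long analysis of how the blocks of such a graph can be colored.

We give a self-contained proof of about one page. List the vertices around the outer face, starting at the root. In this order, the edges between two color classes are monotone, and an edge inside a class joins consecutive members of the class. The class sizes and the degrees between classes therefore determine every edge, by an explicit formula. The argument also recovers the linear-time inversion of color refinement, and it extends to outerplanar multigraphs and to $K_{2,3}$-minor-free graphs, two cases that had been left open.
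\end{abstract}

\section{Introduction}\label{sec:intro}

The graph isomorphism problem asks whether two given graphs differ only in the names of their vertices. It can be solved in quasipolynomial time~\cite{Babai16}, but on many inputs a much simpler procedure, based on counting neighbors, already settles the question.

\begin{description}
\item[Color Refinement (CR)] starts from a vertex-colored graph. In each round, it replaces the color of every vertex by the pair formed by that color and the multiset of colors of its neighbors. When a round splits no color class, the coloring is called \emph{stable} and the procedure stops.
\end{description}

Two vertex-colored graphs are \emph{CR-equivalent} if, after CR is run on their disjoint union, every stable color occurs equally often in both. Isomorphic graphs are CR-equivalent. The converse fails, for example, for a hexagon and a pair of disjoint triangles.

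\subsection{Identifying versus distinguishing}

A test \emph{identifies} a graph if it separates it from all graphs not isomorphic to it. The graphs identified by CR were characterized in~\cite{KieferSS15,ArvindKRV17}. The stronger $k$-dimensional Weisfeiler--Leman test ($k$-WL) identifies all outerplanar graphs for $k=2$~\cite{KieferN19} and all planar graphs for $k=3$~\cite{KieferPS19}, and a recent preprint lowers the latter value to~$2$~\cite{GarciaMRV26}.

A test \emph{distinguishes} a class if it separates any two non-isomorphic members of the class. For CR on outerplanar graphs the difference matters. Coste, Csik\'os and Viennot~\cite[Figures~1 and~2]{CCV26} observe that CR does not distinguish connected outerplanar graphs, and that it may fail to identify such a graph even when one vertex, the \emph{root}, is given an initial color of its own.

\subsection{Our result}

We give a short proof of their main theorem, which says that a root is enough for distinguishing.

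\begin{theorem}[{\cite[Theorem~1.1]{CCV26}}]\label{thm:main}
If two connected rooted outerplanar graphs are CR-equivalent, then they are isomorphic as rooted graphs.
\end{theorem}

The proof in~\cite{CCV26}, which is the only earlier one we know of, rebuilds the graph from its \emph{color graph}, the record of the sizes of the stable classes and of the degrees between them. It begins with a Dichotomy Lemma, whose proof takes more than thirteen pages: each block is either injectively colored or mirror symmetric. It then finds the shape of each block by unfolding chains of blocks of the color graph, counts the blocks at each vertex by a parity argument, and reassembles the block-cut tree.

\smallskip
\noindent\textbf{Our approach.}
We also rebuild the graph from its color graph, but we never decompose it into blocks. We number the vertices of each color class in their order around the outer face, starting at the root. Whether the $p$-th vertex of one class is adjacent to the $q$-th vertex of another then depends only on $p$, $q$ and the two degrees between these classes. So each pair of classes can be handled on its own, and the isomorphism in Theorem~\ref{thm:main} is explicit: take \emph{any} outerplanar drawings of the two graphs, and map the $p$-th vertex of each color to the $p$-th vertex of the same color.

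The geometric fact behind this is known in graph drawing: the breadth-first layers of an outerplanar graph can be placed on parallel lines so that no two edges cross. The idea appears in the work of Heath, Leighton and Rosenberg~\cite{HeathLR92} on queue layouts and of Felsner, Liotta and Wismath~\cite{FelsnerLW03} on grid drawings; Bannister et al.~\cite{BannisterDDEW19} call such drawings \emph{weakly leveled planar}. Lemmas~\ref{lem:between} and~\ref{lem:order} are a version of this fact, proved here directly. The inversion viewpoint, the elementary Lemma~\ref{lem:depth}, and the deductions of Corollary~\ref{cor:canon} and Section~\ref{sec:non-connected} follow~\cite{CCV26}. What we add is the observation that such a layout and an equitable coloring together leave no choice for the edges.

\subsection{Perspectives}

It is asked in~\cite[Section~1.3]{CCV26} whether Theorem~\ref{thm:main} holds for outerplanar multigraphs and for $K_{2,3}$-minor-free graphs. Small changes to our proof show that it does in both cases. By the example in~\cite[Figure~2]{CCV26}, it cannot be extended to all graphs of treewidth two.

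\subsection{Structure of the paper}

Section~\ref{sec:prelim} fixes notation and defines the vertex order. Section~\ref{sec:structure} proves three short lemmas, from which Section~\ref{sec:canon} derives the inversion formula and Theorem~\ref{thm:main}. The rest is not needed for the main theorem: Section~\ref{sec:non-connected} treats non-connected graphs, and Appendix~\ref{app:ext} proves the two extensions.

\section{Preliminaries}\label{sec:prelim}

\noindent\textbf{Graphs and colorings.}
Graphs are finite and undirected, and they are simple unless called multigraphs. We write $[k]=\{1,\dots,k\}$. The initial coloring of a \emph{rooted graph} $(G,r)$ gives color~$1$ to~$r$ and color~$2$ to all other vertices. A coloring $c$ with nonempty classes $C_1,\dots,C_k$ is \emph{equitable} if there are numbers $K_{ij}$ such that every vertex of $C_i$ has exactly $K_{ij}$ neighbors in~$C_j$. By the definition of CR, the stable coloring is equitable and refines the initial one.

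\smallskip
\noindent\textbf{Color graph.}
The \emph{color graph} $K$ of an equitable coloring has the colors as vertices, with weights $w_i=|C_i|$, and an arc $(i,j)$ of weight $K_{ij}$ whenever $K_{ij}>0$. If $G$ and $H$ are CR-equivalent, the stable coloring of their disjoint union restricts to equitable colorings of $G$ and of $H$ with the same color graph.

\smallskip
\noindent\textbf{Outerplanar graphs and outer orders.}
A graph is \emph{outerplanar} if it can be drawn in the plane without crossings and with all vertices on the outer face. An \emph{outer order} of $(G,r)$ is a linear order $<$ on $V(G)$ in which $r$ comes first and
\begin{equation}\label{eq:nocross}
\text{there are no two edges $uv$ and $xy$ with $u<x<v<y$.}
\end{equation}
Every rooted outerplanar graph has an outer order; this is the familiar one-page book embedding~\cite{BernhartK79}. To obtain one, put a new vertex $z$ in the outer face, join it to all vertices without crossings, and list the vertices in the cyclic order of their edges at~$z$, starting with~$r$. If $uv$ is an edge and $u<x<v<y$, then $zx$ and $zy$ leave $z$ on opposite sides of the triangle~$zuv$. This triangle thus separates $x$ from~$y$, and $xy$ is not an edge.

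\smallskip
\noindent\textbf{Standing assumptions.}
In Section~\ref{sec:structure}, $G$ is a connected outerplanar graph, $c$ is an equitable coloring of $G$ with a singleton class~$\{r\}$, and $<$ is any outer order of $(G,r)$. The \emph{depth} of a vertex $v$, written $\dep(v)$, is its distance from~$r$.

\section{Main structural properties}\label{sec:structure}

\noindent\textbf{Colors and depth.}
The first lemma uses the coloring but not the order.

\begin{lemma}[Depth]\label{lem:depth}
Vertices of the same color have the same depth.
\end{lemma}

\begin{proof}
Let $c(u)=c(v)$ and take a shortest path from $u$ to~$r$. By equitability we can build, one step at a time, a walk from $v$ with the same sequence of colors. It ends at~$r$, the only vertex of color $c(r)$. Hence $\dep(v)\le\dep(u)$, and equality follows by symmetry.
\end{proof}

\noindent\textbf{Order and depth.}
The second lemma uses the order but not the coloring.

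\begin{lemma}[Between the ends of an edge]\label{lem:between}
If $uv$ is an edge and $u<x<v$, then $\dep(x)>\min\{\dep(u),\dep(v)\}$.
\end{lemma}

\begin{proof}
The set $I=\{y: u<y<v\}$ contains $x$, and it does not contain the first vertex~$r$. By~\eqref{eq:nocross}, every edge leaving $I$ ends at $u$ or at~$v$. So a shortest path from $x$ to $r$ visits $u$ or~$v$.
\end{proof}

\noindent\textbf{Colors and order.}
Together, the two lemmas control the edges inside and between color classes.

\begin{lemma}[Monotonicity]\label{lem:order}
Let $i$ and $j$ be colors.
\begin{enumerate}
\item[(a)] Every edge inside $C_i$ joins two consecutive members of~$C_i$.
\item[(b)] If $i\ne j$, there are no two edges $ab$ and $a'b'$ with $a<a'$ in $C_i$ and $b'<b$ in~$C_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) A vertex of $C_i$ strictly between the ends of the edge would have the same depth as both ends by Lemma~\ref{lem:depth}, contradicting Lemma~\ref{lem:between}.

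(b) The statement is symmetric in $i$ and $j$, so by Lemma~\ref{lem:depth} we may assume that the common depth of the vertices of $C_i$ is at most that of the vertices of~$C_j$. Suppose that the two edges exist. By Lemma~\ref{lem:between}, no vertex of $C_i$ lies strictly between the ends of either edge. Hence $b<a'$, since otherwise $a<a'<b$. Likewise $a<b'$, since otherwise $b'<a<a'$. Thus $a<b'<b<a'$, contradicting~\eqref{eq:nocross}.
\end{proof}

\section{Distinguishing through an inversion formula}\label{sec:canon}

Given a color graph $K$, let $\inv(K)$ be the graph that has a vertex $(i,p)$ of color $i$ for each color $i$ and each $p\in[w_i]$, and whose edges are
\begin{align}
&\bigl\{(i,2t-1),\ (i,2t)\bigr\}
&&\text{for $K_{ii}>0$ and $1\le t\le w_i/2$,}\label{eq:inside}\\
&\bigl\{(i,\lceil t/K_{ij}\rceil),\ (j,\lceil t/K_{ji}\rceil)\bigr\}
&&\text{for $i<j$, $K_{ij}>0$ and $1\le t\le w_iK_{ij}$.}\label{eq:across}
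\end{align}
From the lists of weighted vertices and arcs of $K$, this graph can be written down in time linear in its size. The next theorem is therefore an explicit form of~\cite[Theorem~4.1]{CCV26}.

\begin{theorem}[Inversion]\label{thm:inversion}
Let $K$ be the color graph of an equitable coloring of a connected outerplanar graph~$G$, and suppose that $\{r\}$ is a color class. For any outer order of $(G,r)$, sending the $p$-th vertex of $C_i$ to $(i,p)$ defines a color-preserving isomorphism from $G$ to $\inv(K)$.
\end{theorem}

\begin{proof}
Give the $p$-th vertex of $C_i$ the name $(i,p)$. We show that the edges of $G$ are exactly those listed in \eqref{eq:inside} and~\eqref{eq:across}.

\emph{Inside a class.} Let $K_{ii}>0$. By Lemma~\ref{lem:order}(a), $G[C_i]$ is a $K_{ii}$-regular spanning subgraph of the path $(i,1),(i,2),\dots,(i,w_i)$. The first vertex has degree at most one, so $K_{ii}=1$. Thus $G[C_i]$ is the unique perfect matching of this path, which is~\eqref{eq:inside}.

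\emph{Between two classes.} Let $i<j$ and $K_{ij}>0$. Sort the $w_iK_{ij}$ edges between $C_i$ and $C_j$ by their ends in~$C_i$, breaking ties by their ends in~$C_j$. Along this list the ends in $C_i$ are nondecreasing, and by Lemma~\ref{lem:order}(b) so are the ends in~$C_j$. Each vertex of $C_i$ occurs exactly $K_{ij}$ times, and each vertex of $C_j$ exactly $K_{ji}$ times. So the $t$-th edge joins $(i,\lceil t/K_{ij}\rceil)$ to $(j,\lceil t/K_{ji}\rceil)$, which is~\eqref{eq:across}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $(G,r)$ and $(H,s)$ be CR-equivalent connected rooted outerplanar graphs. The stable coloring of their disjoint union gives them the same color graph~$K$. Since it refines the initial coloring, the color of $r$ can occur only at $r$ and $s$, and by CR-equivalence it occurs at both. By Theorem~\ref{thm:inversion}, both graphs have a color-preserving isomorphism to $\inv(K)$. The resulting isomorphism from $G$ to $H$ preserves colors, so it maps $r$ to~$s$.
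\end{proof}

As an example, take the color graph of~\cite[Figure~3]{CCV26}. Its weights are $1,2,6,3$, and its arcs are given by $K_{12}=K_{43}=2$, $K_{23}=3$ and $K_{21}=K_{32}=K_{34}=1$. Formula~\eqref{eq:across} joins the six vertices of color~$3$, in order, to the vertices numbered $1,1,1,2,2,2$ of color~$2$ and to the vertices numbered $1,1,2,2,3,3$ of color~$4$. The result is a hexagon through the root with two quadrilaterals attached. The blocks thus come out of the rounding in~\eqref{eq:across}, even though the color classes here are not orbits.

\begin{corollary}[Canonization]\label{cor:canon}
A canonical form of a connected rooted outerplanar graph $(G,r)$ with $n$ vertices can be computed from its CR coloring, in total time $O(n\log n)$.
\end{corollary}

\begin{proof}
For a colored graph with $m$ edges, the stable coloring $c$ can be computed, with isomorphism-invariant color names, in time $O((n+m)\log n)$~\cite{BerkholzBG13}. Here $m=O(n)$. Compute its color graph $K$ and output $\inv(K)$ rooted at $(c(r),1)$. Isomorphic inputs give identical outputs, and the output is isomorphic to $(G,r)$ by Theorem~\ref{thm:inversion}.
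\end{proof}

\section{Non-connected outerplanar graphs}\label{sec:non-connected}

For completeness, we deduce the two results of~\cite{CCV26} on distinguishing non-connected graphs. Call a connected component of a colored graph \emph{pseudo-rooted} if some color occurs exactly once in it.

\begin{lemma}\label{lem:components}
In an outerplanar graph with an equitable coloring, any two pseudo-rooted components that share a color are isomorphic by a color-preserving map.
\end{lemma}

\begin{proof}
By equitability, the set of colors of a component is the vertex set of a component of the color graph~$K$. So the two components use the same colors. In each of them, the class sizes $n_i$ satisfy $n_iK_{ij}=n_jK_{ji}$, which by connectivity determines them up to a common factor. The least size is $1$ in both, so the sizes agree. The two components therefore have the same color graph, and Theorem~\ref{thm:inversion} applies.
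\end{proof}

\subsection{The $(1,1)$-WL test}

Following Rattan and Seppelt~\cite{RattanS23}, call $G$ and $H$ \emph{$(1,1)$-WL equivalent} if some bijection $\phi\colon V(G)\to V(H)$ makes $(G,v)$ and $(H,\phi(v))$ CR-equivalent for all~$v$.

\begin{theorem}[{\cite[Theorem~1.2]{CCV26}}]
Outerplanar graphs that are $(1,1)$-WL equivalent are isomorphic.
\end{theorem}

\begin{proof}
In the stable coloring of the disjoint union of $(G,v)$ and $(H,\phi(v))$, the two roots share a color that no other vertex has. By Lemma~\ref{lem:components}, their components are isomorphic. Hence, for every connected graph $D$, the components isomorphic to $D$ cover equally many vertices in $G$ and in~$H$, and so they are equally numerous.
\end{proof}

\subsection{Pseudo-rooted graphs}

\begin{theorem}[{\cite[Theorem~5.1]{CCV26}}]
Let $G$ and $H$ be CR-equivalent vertex-colored outerplanar graphs, all of whose components are pseudo-rooted in the stable coloring. Then there is a color-preserving isomorphism from $G$ to~$H$.
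\end{theorem}

\begin{proof}
Fix a component $K'$ of the common color graph. By Lemma~\ref{lem:components}, applied to the disjoint union, all components of $G$ and $H$ that use the colors of $K'$ are isomorphic as colored graphs. They cover equally many vertices in $G$ and in $H$, so both graphs have the same number of them.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ArvindKRV17}
V.~Arvind, J.~K\"obler, G.~Rattan and O.~Verbitsky.
Graph isomorphism, color refinement, and compactness.
\emph{Computational Complexity} 26 (2017), 627--685.

\bibitem{Babai16}
L.~Babai.
Graph isomorphism in quasipolynomial time.
In \emph{Proc.\ STOC 2016}, 684--697.

\bibitem{BannisterDDEW19}
M.~J.~Bannister, W.~E.~Devanny, V.~Dujmovi\'c, D.~Eppstein and D.~R.~Wood.
Track layouts, layered path decompositions, and leveled planarity.
\emph{Algorithmica} 81 (2019). arXiv:1506.09145.

\bibitem{BerkholzBG13}
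C.~Berkholz, P.~Bonsma and M.~Grohe.
Tight lower and upper bounds for the complexity of canonical colour refinement.
In \emph{Proc.\ ESA 2013}, 145--156.

\bibitem{BernhartK79}
F.~Bernhart and P.~C.~Kainen.
The book thickness of a graph.
\emph{J.\ Combin.\ Theory Ser.~B} 27 (1979), 320--331.

\bibitem{CCV26}
L.~Coste, M.~Csik\'os and L.~Viennot.
Color refinement distinguishes connected rooted outerplanar graphs.
arXiv:2611.18391, 2026.

\bibitem{FelsnerLW03}
S.~Felsner, G.~Liotta and S.~Wismath.
Straight-line drawings on restricted integer grids in two and three dimensions.
\emph{J.\ Graph Algorithms Appl.} 7 (2003), 363--398.

\bibitem{GarciaMRV26}
A.~Garc\'ia, P.~Montealegre, M.~R\'ios-Wilson and J.~Valenzuela.
The Weisfeiler--Leman dimension of planar graphs is two.
arXiv:2612.02788, 2026.

\bibitem{HeathLR92}
L.~S.~Heath, F.~T.~Leighton and A.~L.~Rosenberg.
Comparing queues and stacks as mechanisms for laying out graphs.
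\emph{SIAM J.\ Discrete Math.} 5 (1992), 398--412.

\bibitem{KieferN19}
S.~Kiefer and D.~Neuen.
The power of the Weisfeiler--Leman algorithm to decompose graphs.
In \emph{Proc.\ MFCS 2019}.

\bibitem{KieferPS19}
S.~Kiefer, I.~Ponomarenko and P.~Schweitzer.
The Weisfeiler--Leman dimension of planar graphs is at most~3.
\emph{J.\ ACM} 66 (2019). arXiv:1708.07354.

\bibitem{KieferSS15}
S.~Kiefer, P.~Schweitzer and E.~Selman.
Graphs identified by logics with counting.
In \emph{Proc.\ MFCS 2015}, 319--330.

\bibitem{RattanS23}
G.~Rattan and T.~Seppelt.
Weisfeiler--Leman and graph spectra.
In \emph{Proc.\ SODA 2023}, 2268--2285.

\end{thebibliography}

\appendix
\section{Two extensions}\label{app:ext}

In both cases we show that the color graph of an equitable coloring with a singleton class $\{r\}$ determines the colored graph within the class considered. The proof of Theorem~\ref{thm:main} then applies unchanged.

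\subsection{Multigraphs}

On a multigraph, let CR and the numbers $K_{ij}$ count neighbors with edge multiplicities. Loops, if present, are removed and their number at each vertex is recorded in its initial color.

\begin{proposition}
CR-equivalent connected rooted outerplanar multigraphs are isomorphic.
\end{proposition}

\begin{proof}
Parallel edges do not affect the proofs in Section~\ref{sec:structure}. Between two classes, the sorting argument again gives~\eqref{eq:across}, now read as a list with repetitions. Inside $C_i$, Lemma~\ref{lem:order}(a) forces all $K_{ii}$ edges at $(i,1)$ to go to $(i,2)$, which exhausts the degree of both vertices in~$C_i$. Continuing with $(i,3)$ and so on, we obtain the edges~\eqref{eq:inside}, each with multiplicity~$K_{ii}$.
\end{proof}

\subsection{$K_{2,3}$-minor-free graphs}

It is well known that every block of a $K_{2,3}$-minor-free graph is outerplanar or isomorphic to~$K_4$, so the following statement covers these graphs.

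\begin{proposition}
CR-equivalent connected rooted graphs in which every block is outerplanar or a $K_4$ are isomorphic.
\end{proposition}

\begin{proof}
Let $G$ be such a graph. A \emph{layer} is the set of all vertices of a given depth. By Lemma~\ref{lem:depth}, whose proof does not use outerplanarity, each color class lies in one layer. Call the components of the subgraphs induced by the layers \emph{pieces}.

Each block has a unique vertex closest to~$r$, and any other vertex of the block is the closest vertex of all its remaining blocks. So the three deeper vertices of a $K_4$ block form a piece, which is a triangle. Delete one edge from each such triangle. The resulting graph $G'$ is connected, has the same depths as~$G$, and is outerplanar because its blocks are. Fix an outer order of $(G',r)$. By Lemma~\ref{lem:between} for $G'$, an edge of $G'$ inside a layer joins consecutive members of that layer. Hence each piece is an interval of its layer, and is either a triangle or a path that follows the order.

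It follows that each component of $G[C_i]$ is an interval of $C_i$ and is a triangle or a path. Being $K_{ii}$-regular, it is a clique. So $G[C_i]$ is obtained by cutting $C_i$ into consecutive cliques of size $K_{ii}+1$.

Finally, Lemma~\ref{lem:order}(b) still holds in~$G$. If both edges $ab$ and $a'b'$ belong to $G'$, its proof is unchanged. Otherwise one of them lies in a triangular piece. The other is disjoint from it and lies in the same layer, hence in a different piece. Then both ends of one edge precede both ends of the other, which is impossible when $a<a'$ and $b'<b$. So the edges between classes are given by~\eqref{eq:across}, as before.
\end{proof}

\end{document}
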